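\documentclass[leqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bfi}{\mathbf{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Finding matchings in dense hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Keevash proved that finding a matching of size $m$ in an $n$-vertex
$k$-uniform hypergraph of minimum codegree at least $m-c$, or certifying that
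there is none, is fixed parameter tractable in $c$. We give a short elementary
proof that treats space and divisibility obstructions together. It uses no
lattices and needs no separate analysis of extremal hypergraphs. It also gives
a faster algorithm: for perfect matchings the running time falls from
$O_k(n^{2^{k+1}k^2}+2^{O_k(c)})$ to $O_k(n^{k+1}+2^{O_k(c)})$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about packing, allocation and designs ask for a partition of a
set into members of a given family, that is, for a perfect matching in a
hypergraph. When the members are pairs, Edmonds \cite{Edmonds} solved the
problem in polynomial time. Already for triples it is NP-complete \cite{Karp}.
This paper concerns the density at which it becomes tractable again.

\subsection{Minimum degree conditions}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called edges, of a
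vertex set $V(H)$. A \emph{matching} is a family $M$ of disjoint edges. We write
$V(M)$ for their union and call $M$ \emph{perfect} if $V(M)=V(H)$. Whenever we
discuss perfect matchings, $n=|V(H)|$ is a multiple of $k$. We abbreviate
$S\cup\{x\}$ to $S+x$. The \emph{neighbourhood} of a $(k-1)$-set $S$ is
$N_H(S)=\{x: S+x\in H\}$, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is
the least size of such a neighbourhood.

R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} found, for large $n$, the exact
codegree that forces a perfect matching. It is about $n/2$, whereas about $n/k$
suffices to cover all but a bounded number of vertices. The two values are
explained by the following standard examples.

\begin{construction}\label{con}
Let $X$ be a subset of an $n$-set. If $|X|$ is odd, the $k$-sets that meet $X$
in an even number of vertices form a \emph{divisibility barrier}. If $|X|<n/k$,
the $k$-sets that meet $X$ form a \emph{space barrier}. Neither has a perfect
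matching.
\end{construction}

\subsection{Algorithms}

Fix $k\ge3$ and consider $k$-graphs with $\delta_{k-1}(H)\ge\gamma n$. The
perfect matching problem is NP-complete for $\gamma<1/k$, by a reduction of
Szyma\'nska \cite{Szy}. Polynomial algorithms were given by Karpi\'nski,
Ruci\'nski and Szyma\'nska \cite{KRS} for $\gamma$ slightly below $1/2$, by
Keevash, Knox and Mycroft \cite{KKM} for every $\gamma>1/k$, and, for the
decision problem, by Han \cite{HanDec} for $\gamma=1/k$. Han and Keevash
\cite{HK} then went below the threshold and found the matching as well; see
Table~\ref{table}. Other degree conditions are treated by Han and Treglown
\cite{HT} and Gan and Han \cite{GH}, whose results for codegrees require
$\gamma>1/k$.

\begin{table}[ht]
\centering
\caption{Algorithms for perfect matchings near codegree $n/k$. Subscripts on
$O(\cdot)$ list the parameters on which the implied constant depends.}
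\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Source & Codegree & Time & Constructive\\ \hline
\cite{KKM} & $(1/k+\eps)n$ & $O_{k,\eps}(n^{3k^2-7k+1})$ & yes\\ \hline
\cite{HanDec} & $n/k$ & $O_k(n^{3k^2-5k})$ & no\\ \hline
\cite{HK} & $n/k-c$ & $O_k(n^{2^{k+1}k^2}+2^{O_k(c)})$ & yes\\ \hline
Theorem~\ref{thm:main} & $n/k-c$ & $O_k(n^{k+1}+2^{O_k(c)})$ & yes\\ \hline
\end{tabular}
\end{table}

\subsection*{Main results}

We reprove both theorems of \cite{HK}, with smaller exponents of $n$. All our
algorithms are deterministic and store $H$ as an adjacency array.

\begin{theorem}\label{thm:main}
For each $k\ge3$ there is an algorithm which, given $c>0$ and an $n$-vertex
$k$-graph $H$ with $\delta_{k-1}(H)\ge n/k-c$, returns in time
$O_k(n^{k+1}+2^{O_k(c)})$ either a perfect matching of $H$ or a certificate that
$H$ has none. The time is polynomial for $c=O_k(\log n)$.
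\end{theorem}

The certificate is described after Definition~\ref{def:seed}. As in \cite{HK},
it is verified by an unsuccessful search for a small matching, which fits within
the same time bound.

\begin{theorem}\label{thm:general}
For each $k\ge3$ there is an algorithm which, given $c>0$, a positive integer
$m\le n/k$ and an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge m-c$,
returns in time $O_k(n^{2k-1}+2^{O_k(c)})$ either a matching of size $m$ in $H$
or a certificate that $H$ has none.
\end{theorem}

The proof in \cite{HK}, which is the only earlier one we know of, has two
halves. Far from a space barrier it uses the partition and lattice-based
absorbing lemmas of \cite{HanDec}, coset groups from \cite{KKM} and a
derandomisation lemma of Garbe and Mycroft \cite{GM}. Near a space barrier it
uses a case analysis of parity and space, followed by a theorem of Pikhurko
\cite{Pik}. Our proof needs none of these. The only results it quotes are
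Dickson's lemma and the construction of perfect hash families.

The second theorem follows from the first by the padding argument of \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{thm:general} from Theorem~\ref{thm:main}]
Write $n-km=(k-1)t+s$ with $0\le s\le k-2$. Any matching of size $m$ lies in one
of the $\binom ns$ $k$-graphs $H_0$ obtained by deleting $s$ vertices from $H$.
Form $H'$ from $H_0$ by adding $t$ vertices and every $k$-set containing one of
them. Then $H'$ has $k(m+t)$ vertices and $\delta_{k-1}(H')\ge m+t-c-s$. A
matching of size $m$ in $H_0$ misses $(k-1)t$ of its vertices, so it extends to
a perfect matching of $H'$. Conversely, a perfect matching of $H'$ has at least
$m$ edges in $H_0$. We run Theorem~\ref{thm:main} on each $H'$ and return a
matching or the list of certificates. This takes time
$n^{k-2}\cdot O_k(n^{k+1}+2^{O_k(c)})=O_k(n^{2k-1}+2^{O_k(c)})$, using
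$xy\le x^2+y^2$ for the second term.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $n=km$. We outline the argument and then prove three simple tools.

The absorbing method, as used in \cite{RRS}, first sets aside a special matching
and then covers most of the other vertices. At codegree $m-c$ this is circular:
removing the special matching lowers the codegree, and may leave more vertices
uncovered than it can absorb. We reverse the order. We start with a matching $M$
of size $m-c$ and rearrange it, without reducing its size, until it can absorb
any edge of an auxiliary $k$-graph $B$. This $k$-graph has codegree $m-O_k(c)$
and is a blow-up of a pattern of bounded size. A zero-sum argument then shows
that only $O_k(c)$ edges of a perfect matching have to be chosen with care, and
colour-coding finds them.

\subsection{Almost perfect matchings}

The first lemma is the augmentation argument of R\"odl, Ruci\'nski and
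Szemer\'edi \cite[Fact 2.1]{RRS}. Like Han \cite{HanNear}, we record what happens
when it fails.

\begin{lemma}\label{lem:aug}
Let $G$ be a $k$-graph with $\delta_{k-1}(G)\ge\delta$, let $M$ be a matching in
$G$, and let $S_0,\dots,S_k$ be disjoint $(k-1)$-subsets of $V(G)\sm V(M)$. Then
either we can find a matching of size $|M|+1$ in time $O_k(|V(G)|)$, or at least
$(k+1)\delta-k|M|$ edges of $M$ contain a common neighbour of $S_0,\dots,S_k$.
\end{lemma}

\begin{proof}
If some $S_i$ has a neighbour $x\notin V(M)$, add $S_i+x$ to $M$. If some
$e\in M$ contains distinct vertices $x\in N_G(S_i)$ and $y\in N_G(S_j)$ with
$i\ne j$, replace $e$ by $S_i+x$ and $S_j+y$. Suppose that neither is possible.
For each $e\in M$, the pairs $(i,x)$ with $x\in e\cap N_G(S_i)$ then form a
bipartite graph with no two disjoint edges, that is, a star. So there are $k+1$
such pairs if $e$ contains a common neighbour, and at most $k$ otherwise. Summed
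over $e\in M$ there are at least $(k+1)\delta$ pairs, which gives the bound.
\end{proof}

The second outcome is impossible when $|M|<\delta$. Iterating the lemma
therefore gives the following.

\begin{obs}\label{obs:near}
If $G$ has $km$ vertices and $\delta_{k-1}(G)\ge m-u$ for an integer
$u\in[k,m]$, then we can find a matching of size $m-u$ in $G$ in time
$O_k(m^2)$.
\end{obs}

\subsection{Index vectors and proximity}

Let $\cP=(P_1,\dots,P_d)$ be a partition of a set $V$; parts may always be
empty. Following \cite{KKM}, the \emph{index vector} of $S\sub V$ is
$\bfi(S)=(|S\cap P_1|,\dots,|S\cap P_d|)$. For a family $L$ of disjoint sets we
put $\bfi(L)=\bfi(V(L))$. A $k$-graph $B$ on $V$ is a \emph{$\cP$-blow-up} if
membership of a $k$-set in $B$ depends only on its index vector.

\begin{obs}\label{obs:blow}
If $L$ is a matching in a $\cP$-blow-up $B$ and $\bfi(U)=\bfi(L)$, then any
bijection $V(L)\to U$ respecting $\cP$ carries $L$ to a partition of $U$ into
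edges of $B$.
\end{obs}

The next lemma is an instance of proximity in integer programming; see Cook,
Gerards, Schrijver and Tardos \cite{CGST} and Eisenbrand and Weismantel
\cite{EW}. It replaces the coset argument of \cite{KKM}. As it deals with
subfamilies instead of integer combinations, it accounts for both barriers in
Construction~\ref{con}.

\begin{lemma}\label{lem:prox}
For all $k,d$ there is an integer $C=C(k,d)\ge1$ with the following property.
Let $\cP$ be a partition of $V$ into $d$ parts, let $L^*$ be a partition of $V$
into $k$-sets, and let $L$ be a family of at least $|L^*|-u$ disjoint
$k$-subsets of $V$. Then in time $O_{k,d}(|V|)$ we can find $F\sub L^*$ and
$L'\sub L$ with
\[ |F|\le Cu \qquad\text{and}\qquad \bfi(F)+\bfi(L')=\bfi(V). \]
\end{lemma}

\begin{proof}
Dickson's lemma \cite{Dickson} states that every antichain in
$\mathbb Z_{\ge0}^s$, ordered coordinatewise, is finite. Applied to vectors of
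multiplicities, it shows that there are finitely many minimal non-empty
multisets of elements of $\{-k,\dots,k\}^d$ with sum zero. Let $C$ bound their
sizes.\footnote{The Steinitz lemma, used as in \cite{EW}, gives the explicit
value $C=(2kd+1)^d$.}

Extend $L$ to a partition $\bar L$ of $V$ by adding at most $u$ \emph{extra}
$k$-sets. Label each $e\in L^*$ by $\bfi(e)$ and each $e\in\bar L$ by
$-\bfi(e)$, treating a set in both families as two objects. The labels sum to
zero. By repeatedly removing a minimal zero-sum multiset, we split the objects
into groups of size at most $C$, each with sum zero. Each removal takes constant
time if we keep the objects listed by label. Let $F$ consist of the members of
$L^*$ in groups that contain an extra set, and let $L'$ consist of the members
of $\bar L$ in the other groups. Then $|F|\le Cu$, $L'\sub L$ and
$\bfi(L')=\bfi(L^*\sm F)$.
\end{proof}

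\begin{defn}\label{def:seed}
Let $H$ be a $k$-graph on a set $V$ of size $km$, let $\cP$ be a partition of
$V$ into $d$ parts, and let $L$ be a family of $m-u$ disjoint $k$-subsets of
$V$, not necessarily edges. A \emph{seed} for $(\cP,L)$ is a matching $F$ in $H$
such that $|F|\le C(k,d)u$ and $\bfi(F)+\bfi(L')=\bfi(V)$ for some $L'\sub L$.
\end{defn}

By Lemma~\ref{lem:prox}, every perfect matching of $H$ contains a seed. Thus a
pair $(\cP,L)$ with no seed certifies that $H$ has no perfect matching. Our
certificates are such pairs with $d=O_k(1)$ and $u=O_k(c+1)$.

\subsection{Colour-coding}

We look for seeds by the method of Alon, Yuster and Zwick \cite{AYZ}, which
enters \cite{HK} through the set packing algorithm of \cite{Fellows}. We use the
following theorem of Naor, Schulman and Srinivasan \cite{NSS}: in time
$2^{O(s)}n\log n$ one can construct $2^{O(s)}\log n$ maps $[n]\to[s]$ such that
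every subset of $[n]$ of size at most $s$ is mapped injectively by one of them.

\begin{lemma}\label{lem:colour}
In the setting of Definition~\ref{def:seed}, with $u\ge1$, we can find a seed or
determine that there is none in time $2^{O_{k,d}(u)}n^k\log n$.
\end{lemma}

\begin{proof}
Take $s=kCu$ and consider each of the above maps $\phi:V\to[s]$. Call a pair
$(I,\mathbf b)$, where $I\sub[s]$ and $\mathbf b\in\{0,\dots,s\}^d$,
\emph{realised} if $H$ has a matching $F$ with $\bfi(F)=\mathbf b$ such that
$\phi$ maps $V(F)$ bijectively to $I$. For $I=\emptyset$ this means
$\mathbf b=\mathbf 0$. For $I\ne\emptyset$ it holds exactly when $\phi$ maps some
$e\in H$ injectively into $I$ and $(I\sm\phi(e),\mathbf b-\bfi(e))$ is realised.
Working through the $2^s(s+1)^d$ pairs in order of $|I|$, for every $\phi$, we
obtain one matching for each index vector attained by a matching of size at most
$Cu$.

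Whether such a matching $F$ is a seed depends only on $\bfi(F)$. To test it,
note that $L\sm L'$ must have $|F|-u\le s$ members, and that it matters only how
many of them have each index vector. This leaves $s^{O_{k,d}(1)}$ possibilities.
\end{proof}

\section{The algorithm}\label{sec:alg}

Here we deduce Theorem~\ref{thm:main} from the following statement, which is
proved in Sections~\ref{sec:exch} and~\ref{sec:abs}. It is essential that $d$
does not depend on $K$. The $k$-graph $B$ need not be contained in $H$.

\begin{theorem}\label{thm:abs}
For every $k\ge3$ there is $d$ such that for every integer $K\ge1$ the following
holds for some $\eps>0$. Let $H$ be a $k$-graph on $n=km$ vertices with
$\delta_{k-1}(H)\ge m-c$, where $c$ is an integer and $k\le c\le\eps n$. Then in
time $O_{k,K}(n^{k+1})$ we can find a matching $M$ of size $m-c$ in $H$, an
integer $u\in[c,m]$ with $u=O_{k,K}(c)$, a partition $\cP$ of $V(H)$ into $d$
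parts and a $\cP$-blow-up $B$ with the following properties.
\begin{enumerate}
\item[(i)] $\delta_{k-1}(B)\ge m-u$.
\item[(ii)] Suppose that $M'\sub M$, that $|M\sm M'|\le Ku$, and that $T\in B$
is disjoint from $V(M')$. Then in time $O_k(n^3)$ we can find $M_T\sub M'$ of
size $4(k-1)$ and a matching in $H$ with vertex set $V(M_T)\cup T$.
\end{enumerate}
\end{theorem}

We say that $T$ is \emph{absorbed} when $M_T$ is replaced by the matching in
(ii).

Given $k$, take $d$ from Theorem~\ref{thm:abs} and then $C=C(k,d)$ from
Lemma~\ref{lem:prox}. Put $K=4k^2C^2$ and take the corresponding $\eps$. On
replacing $c$ by $\max\{k,\lceil c\rceil\}$, which does not affect the claimed
running time, we may assume that $c\ge k$ is an integer.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Procedure} \textsc{SeedAndAbsorb}

\textbf{Input:} a $k$-graph $H$ on a set $V$ of size $n=km$ with
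$\delta_{k-1}(H)\ge m-c$.
\begin{enumerate}
\item[1.] If $c>\eps n$, apply Lemma~\ref{lem:colour} to the partition with one
part and $L=\emptyset$. Return the seed, or this pair if there is no seed.
\item[2.] Find $M$, $u$, $\cP$ and $B$ by Theorem~\ref{thm:abs}.
\item[3.] Find a matching $L$ of size $m-u$ in $B$ by
Observation~\ref{obs:near}.
\item[4.] Search for a seed $F$ for $(\cP,L)$ by Lemma~\ref{lem:colour}. If
there is none, return the certificate $(\cP,L)$.
\item[5.] Extend $F$ to a perfect matching by Claim~\ref{clm:extend} and return
it.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{claim}\label{clm:extend}
Any seed $F$ found in Step 4 can be extended to a perfect matching of $H$ in
time $O_k(n^4)$.
\end{claim}

\begin{proof}
Let $V'=V\sm V(F)$. By the definition of a seed and Observation~\ref{obs:blow},
we have a partition $L^*$ of $V'$ into $m-|F|$ edges of $B$. Let $M_1$ consist
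of the edges of $M$ inside $V'$. Then $|M_1|\ge m-c-k|F|$, so
\[ |L^*|-|M_1|\le c+(k-1)|F|\le kCu. \]
Lemma~\ref{lem:prox}, applied to $L^*$ and $M_1$ on $V'$, gives $F'\sub L^*$ and
$M_2\sub M_1$ with $|F'|\le kC^2u$ and $\bfi(V'\sm V(M_2))=\bfi(F')$. By
Observation~\ref{obs:blow} again, the vertices missed by the matching
$F\cup M_2$ of $H$ can be partitioned into $|F'|$ edges of $B$.

Absorb these edges one at a time, always taking $M'$ to be the set of edges of
$M_2$ that have not yet been replaced. Since $|M_2|=m-|F|-|F'|$, at every stage
\[ |M\sm M'|\le |F|+|F'|+4(k-1)|F'|\le 4k^2C^2u=Ku, \]
so (ii) applies. After at most $m$ absorptions the matching is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Step 1 the seeds are exactly the perfect matchings, and the time taken is
$2^{O_k(n)}=2^{O_k(c)}$. Otherwise the output is correct by
Lemma~\ref{lem:prox} and Claim~\ref{clm:extend}. Steps 2, 3 and 5 take time
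$O_k(n^{k+1})$. Step 4 takes time $E\,n^k\log n$ with $E=2^{O_k(c)}$, which is
$O(n^{k+1})$ if $E\le\sqrt n$, and $2^{O_k(c)}$ if $n<E^2$.
\end{proof}

\section{Exchanging vertices}\label{sec:exch}

If $R+w$ is an edge of a matching and $v\in N_H(R)$ is uncovered, then $v$ can
take the place of $w$. We first construct a large matching in which every vertex
has linearly many such places. We then study where a sequence of four exchanges
can lead.

\subsection{A matching with many exchanges}

The greedy choices in the next proof are guided by exponential weights, in the
manner of Erd\H{o}s and Selfridge \cite{ES}.

\begin{lemma}\label{lem:dom}
Let $m$ be sufficiently large in terms of $k$, let $c$ be an integer with
$k\le c\le m/(4k+4)$, and put $r=\lfloor m/(4k^3)\rfloor$. Let $H$ be a
$k$-graph on $n=km$ vertices with $\delta_{k-1}(H)\ge m-c$. Then in time
$O_k(n^4)$ we can find a matching $M$ of size $m-c$ and distinct edges
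$R_1+w_1,\dots,R_r+w_r$ of $M$, with all $|R_i|=k-1$, such that every vertex of
$H$ lies in $N_H(R_i)$ for at least $r/(5k)$ indices $i$.
\end{lemma}

\begin{proof}
Put $\delta=m-c$ and note that
\begin{equation}\label{eq:room}
\delta-kc-k^3r\ge m/2.
\end{equation}
We fix the edges $R_i+w_i$ one at a time. When $j$ disjoint edges have been
fixed, let $G$ be obtained from $H$ by deleting their vertices. We maintain a
matching $M_j$ of size $\delta-j$ in $G$, starting with $M_0$ from
Observation~\ref{obs:near}. In the end $M$ will consist of $M_r$ and the fixed
edges. Suppose that $j<r$.

\begin{claim}\label{clm:free}
We can find a $(k-2)$-set $Q\sub V(G)$ and a set $A\sub V(G)\sm Q$ with
$|A|\ge n-kc-k^3r$ such that, given any $x\in A$, we can find a matching of size
$\delta-j$ in $G$ with an edge containing $Q+x$.
\end{claim}

To prove the claim, note that $\delta_{k-1}(G)\ge\delta-kj>0$. To \emph{insert}
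a $(k-1)$-set into a matching of $G$ will mean to add any edge of $G$ containing
it and delete the old edges that meet this edge. Surplus edges may be discarded,
so it is enough to end with at least $\delta-j$ edges. As $M_j$ misses
$kc\ge k^2$ vertices of $G$, we can choose $S_0,\dots,S_k$ and apply
Lemma~\ref{lem:aug}.

If we obtain a matching of size $\delta-j+1$, let $Q$ consist of $k-2$ vertices
of $G$ that it misses and let $A=V(G)\sm Q$. Inserting $Q+x$ adds one edge and
deletes at most two, as required.

Otherwise at least $(k+1)(\delta-kj)-k(\delta-j)=\delta-k^2j$ edges of $M_j$
contain a common neighbour of $S_0,\dots,S_k$. Let $A$ be their union, so that
$|A|\ge n-kc-k^3j$, and take any $(k-2)$-set $Q\sub S_0$. Let $x\in A$ lie in
$e\in M_j$, and let $y\in e$ be a common neighbour. If $x=y$, replace $e$ by
$S_0+x$. If $x\ne y$, replace $e$ by $S_1+y$. Now all of $Q+x$ is uncovered, so
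inserting it deletes at most one edge. This proves the claim.

\smallskip
It remains to choose $x$. Say that a $(k-1)$-set $R$ \emph{serves} the vertices
of $R\cup N_H(R)$. Give each $v\in V(H)$ the weight $2^{-g(v)}$, where $g(v)$ is
the number of sets among $R_1,\dots,R_j$ that serve it. If $v\in Q$ then $Q+x$
serves $v$ for all $x\in A$, and if $v\notin Q$ then it does so for all
$x\in A\cap N_H(Q+v)$. By \eqref{eq:room}, in both cases there are at least
$m/2=n/(2k)$ such $x$. By averaging, there is $x\in A$ for which the vertices
served by $Q+x$ carry at least a $1/(2k)$ fraction of the total weight. Set
$R_{j+1}=Q+x$. In the matching given by the claim, fix the edge containing
$R_{j+1}$ and let $M_{j+1}$ consist of the other edges.

Each round multiplies the total weight by at most $1-1/(4k)\le2^{-1/(4k)}$.
After $r$ rounds every $v$ therefore has $2^{-g(v)}\le n2^{-r/(4k)}$. The sets
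$R_i$ are disjoint, so the number of $i$ with $v\in N_H(R_i)$ is at least
\[ g(v)-1\ge \frac r{4k}-\log_2n-1\ge\frac r{5k}. \]
The time for a round is dominated by $O(n^2)$ additions of $O(n)$-bit numbers.
\end{proof}

\subsection{Walks in dense digraphs}

The next lemma serves the purpose of the partition lemma of \cite{HanDec}, which
rests on the reachability of Lo and Markstr\"om \cite{LM}. We ask for less: the
vertices of a part need not reach one another, provided that they all reach one
large set. The averaging is of the kind familiar from dependent random choice
\cite{FS}.

\begin{lemma}\label{lem:walk}
For every $\alpha\in(0,1)$ there are $p\in\mathbb N$ and $\beta>0$ with the
following property. Consider a digraph on an $n$-set $V$, with loops allowed, in
which all arcs end in a set $W$ of size $r\ge1$ and all out-degrees are at least
$\alpha r$. Then in time $O_\alpha(n^3)$ we can find a partition
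$(V_1,\dots,V_p)$ of $V$ and sets $Y_1,\dots,Y_p\sub W$ of size at least
$\beta r$ such that, for all $i$, there are at least $\beta r^3$ walks of length
four from any $v\in V_i$ to any $y\in Y_i$.
\end{lemma}

\begin{proof}
Choose $p$ with $(1-\alpha/2)^p\le\alpha/2$ and put $\beta=\alpha^6/(64p)$. Let
$\pi(a,b)\le r$ be the number of walks of length two from $a$ to $b$. For
$a,b,z\in W$, call $b$ \emph{far} from $a$ if $\pi(a,b)<\alpha^3r/8$, and say
that $z$ \emph{guides} $a$ if at most $\alpha^2r/4$ out-neighbours of $z$ are
far from $a$.

At most $\alpha^3r^2/8$ walks of length two from $a$ end at a vertex far from
$a$. Each out-neighbour of $a$ that does not guide $a$ is the midpoint of more
than $\alpha^2r/4$ of them, so there are at most $\alpha r/2$ such
out-neighbours. Hence every $a\in W$ has at least $\alpha r/2$ guides. By
averaging, for any subset of $W$ some $z$ guides at least an $\alpha/2$ fraction
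of its vertices. We can thus greedily choose $z_1,\dots,z_p$ that between them
guide all but at most $\alpha r/2$ vertices of $W$. For each $v\in V$, some
$z_i$ guides at least $\alpha r/(2p)$ out-neighbours of $v$; put $v$ in $V_i$
for one such $i$.

Let $Y_i=\{y\in W:\pi(z_i,y)\ge\alpha^2r/2\}$. Since
$\alpha^2r^2\le\sum_{y\in W}\pi(z_i,y)\le|Y_i|r+\alpha^2r^2/2$, we have
$|Y_i|\ge\alpha^2r/2\ge\beta r$. Now let $v\in V_i$ and $y\in Y_i$. There are at
least $\alpha r/(2p)$ out-neighbours $a$ of $v$ guided by $z_i$. For each of
them, at least $\alpha^2r/4$ of the vertices $b$ with $z_i\to b\to y$ are not
far from $a$. So the number of walks $v\to a\to z\to b\to y$ is at least
\[ \frac{\alpha r}{2p}\cdot\frac{\alpha^2r}{4}\cdot\frac{\alpha^3r}{8}
=\beta r^3. \]
Computing $\pi$ and the guides takes time $O(n^3)$, which dominates the rest.
\end{proof}

\section{The absorbing blow-up}\label{sec:abs}

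We now prove Theorem~\ref{thm:abs}. We take $\eps$ small in terms of $k$ and
$K$, which also makes $n\ge k/\eps$ large. Write $V=V(H)$ and $\delta=m-c$.

\subsection{Construction}

Let $M$ and $R_1+w_1,\dots,R_r+w_r$ be given by Lemma~\ref{lem:dom}. Put
$W=\{w_1,\dots,w_r\}$ and write $R_w=R_i$ when $w=w_i$. Define a digraph on $V$
with an arc $v\to w$ whenever $w\in W$ and $v\in N_H(R_w)$. Apply
Lemma~\ref{lem:walk} with $\alpha=1/(5k)$ to obtain $V_1,\dots,V_p$ and
$Y_1,\dots,Y_p$. Note that $p$ and $\beta$ depend only on $k$.

Let $\Sigma=[p]^{k-1}$ and $t=\lfloor\beta r/k\rfloor$. As $n$ is large, there
is an integer $h$ depending only on $k$ with $2n/t\le h$. For each
$\sigma\in\Sigma$, greedily choose a family $\cS_\sigma$ of $t$ disjoint
$(k-1)$-sets of the form $\{y_1,\dots,y_{k-1}\}$ with $y_j\in Y_{\sigma_j}$ for
all $j$. For $x\in V$, let $\deg_\sigma(x)$ be the number of $S\in\cS_\sigma$
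with $x\in N_H(S)$. Then
\begin{equation}\label{eq:deg}
\deg_\sigma(x)\le t\qquad\text{and}\qquad
\sum_{x\in V}\deg_\sigma(x)\ge t\delta.
\end{equation}

We decide which degrees count as large by looking at the degree sequence; a
related choice is made in the extremal case of \cite{HK}. Let $\lambda_\sigma$
be the $\delta$th largest of the $n$ numbers $\deg_\sigma(x)$, and put
$\Lambda=K(h+2)$. One of the $|\Sigma|+1$ disjoint intervals
$(\Lambda^ic,\Lambda^{i+1}c]$ with $0\le i\le|\Sigma|$ contains no
$\lambda_\sigma$. Call it $(q,\Lambda q]$ and set $u=(h+2)q$, so that
$Ku=\Lambda q$. Then $c\le q\le u=O_{k,K}(c)$. Since $c\le\eps n$, we may assume
that
\begin{equation}\label{eq:small}
Ku\le t/2\qquad\text{and}\qquad 3(Ku+4k+1)<\beta r.
\end{equation}
In particular $u\le m$. Define
\[ X_\sigma=\{x\in V:\deg_\sigma(x)>Ku\}. \]
Let $B$ consist of all $k$-sets that can be written as
$\{v_1,\dots,v_{k-1},x\}$, where for some $\sigma\in\Sigma$ we have
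$x\in X_\sigma$ and $v_j\in V_{\sigma_j}$ for all $j$. Let $\cP$ classify the
vertices by the part $V_i$ and the sets $X_\sigma$ that contain them. Then $B$
is a $\cP$-blow-up, and the number of parts $d=p2^{|\Sigma|}$ depends only on
$k$. The construction takes time $O_{k,K}(n^4+n^k)=O_{k,K}(n^{k+1})$.

\subsection{Proof of Theorem~\ref{thm:abs}(i)}

We show that $|X_\sigma|\ge\delta-hq$ for every $\sigma$. Suppose that
$|X_\sigma|=\delta-\ell$ with $\ell>0$. Then $\lambda_\sigma\le Ku=\Lambda q$,
and so $\lambda_\sigma\le q$ by the choice of $q$. List the numbers
$\deg_\sigma(x)$ in non-increasing order. The first $\delta-\ell$ are at most
$t$, the next $\ell$ are at most $Ku\le t/2$, and the rest are at most $q$. By
\eqref{eq:deg},
\[ t\delta\le(\delta-\ell)t+\ell t/2+nq, \]
so $\ell\le2nq/t\le hq$, as required.

Every $(k-1)$-set $S\sub V$ has the form $\{v_1,\dots,v_{k-1}\}$ with
$v_j\in V_{\sigma_j}$ for some $\sigma$, and then
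$N_B(S)\supseteq X_\sigma\sm S$. As $k\le c\le q$, we conclude that
$\delta_{k-1}(B)\ge m-c-hq-k\ge m-u$. \qed

\subsection{Proof of Theorem~\ref{thm:abs}(ii)}

Write $T=\{v_1,\dots,v_{k-1},x\}$ with $x\in X_\sigma$ and
$v_j\in V_{\sigma_j}$. Let $Z=\{w\in W:R_w+w\notin M'\}$, so that $|Z|\le Ku$.
The members of $\cS_\sigma$ are disjoint and $\deg_\sigma(x)>Ku$. Hence some
$S=\{y_1,\dots,y_{k-1}\}\in\cS_\sigma$, with $y_j\in Y_{\sigma_j}$, avoids $Z$
and satisfies $S+x\in H$.

For $j=1,\dots,k-1$ in turn, choose a walk
\[ v_j\to a_j\to b_j\to c_j\to y_j \]
whose three inner vertices are distinct and avoid $Z$, $S$ and the inner
vertices of the earlier walks. These conditions exclude at most
$3(Ku+4k)r^2+3r^2$ triples in $W^3$. By \eqref{eq:small} this is less than
$\beta r^3$, so Lemma~\ref{lem:walk} guarantees such a walk, and we can find it
in time $O_k(n^3)$.

Let $M_T$ consist of the edges $R_w+w$, where $w$ runs over the $4(k-1)$
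distinct vertices $a_j,b_j,c_j,y_j\in W\sm Z$. These edges lie in $M'$, so they
are disjoint from $T$. The edges
\[ R_{a_j}+v_j,\qquad R_{b_j}+a_j,\qquad R_{c_j}+b_j,\qquad R_{y_j}+c_j
\qquad(1\le j\le k-1), \]
together with $S+x$, form a matching in $H$ with vertex set $V(M_T)\cup T$. \qed

\section{Concluding remarks}

The exponent $k+1$ in Theorem~\ref{thm:main} is within one of the exponent
needed to read the input. We have made no effort to control the dependence on
$k$ elsewhere. Because of Lemma~\ref{lem:prox}, the constant in $2^{O_k(c)}$ is
very large, while the extremal case of \cite{HK} needs only $2^{O(kc)}$. It
would be interesting to have both terms small at once.

\begin{problem}
Does Theorem~\ref{thm:main} hold with running time $O_k(n^k+2^{O(kc)})$?
\end{problem}

\end{document}
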